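\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dee}[1]{\,\mathrm{d}#1}
\newcommand{\eps}{\varepsilon}
\newcommand{\EHI}{\mathrm{EHI}}

\title{\textbf{A mean value proof of Malmquist's elliptic Harnack inequality for jump processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an isotropic unimodal L\'evy jump process on $\R^d$ with a doubling jump kernel. Malmquist proved that it satisfies the elliptic Harnack inequality if, along a sequence of scales, the truncated second moment of the kernel is either large enough or small enough. We give a short proof of this theorem in its full generality. Applying the mean value property at a well-chosen radius bounds the Harnack constant in terms of a ratio of two exit probabilities, and one exponential martingale estimates both. No Green's function or heat kernel estimate is needed. The same lemmas show that Malmquist's sufficient condition is also necessary.
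\end{abstract}

\tableofcontents

\section{Introduction}

The textbook proof of Harnack's inequality for the Laplacian compares two averages. If $h\geq0$ is harmonic on $B(y,2r)$ and $|x-y|<r$, then
\begin{equation}\label{e:classical}
h(x)=\frac{1}{|B(x,r)|}\int_{B(x,r)}h\leq\frac{2^d}{|B(y,2r)|}\int_{B(y,2r)}h=2^dh(y).
\end{equation}
For a jump process, $h(x)$ is instead an average against an exit distribution, which is rarely explicit. Proofs of the elliptic Harnack inequality ($\EHI$) therefore usually go through estimates of hitting probabilities or Green's functions, as in Bass and Levin \cite{BL}, Kim and Mimica \cite{KM}, and Grzywny \cite{G}.

Malmquist \cite[Theorem 1.4]{Mal} found a sufficient condition for $\EHI$ that can be read off the jump kernel of an isotropic unimodal L\'evy process. His proof, the only one we know of, expands the Green's function in a series using a ``small/flat'' Meyer decomposition and estimates the first terms with the help of the multivariate Berry--Esseen theorem. It then compares Poisson kernels separately under each of the theorem's two alternative hypotheses, and treats intermediate scales by compactness. We show that the theorem follows from a version of \eqref{e:classical}.

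The work closest to ours in method is that of Grzywny and Kwa\'snicki \cite[Theorem 1.5]{GK}. They bound a harmonic function above and below by its integrals, using the radial monotonicity of the Poisson kernel and an averaging over radii that goes back to Bogdan \cite{B}. Their two constants are comparable only when \eqref{e:small} below holds with $\eps=1$. We use the same monotonicity, with two changes. In place of averaging, we select a single radius depending on the function, by the argument of F.~Riesz's rising sun lemma \cite{R}. We also express both bounds through the same quantity, namely the probability $p(r)$ that the process, started at $0$, lands in $B(0,4r)$ when it first leaves $B(0,r)$.

The proof has two parts.
\begin{itemize}
\item The Harnack constant at scale $r$ is at most a constant times $1+p(r)/p(5r)$ (Section \ref{s:poisson}).
\item Up to constants, $p$ is an explicit term plus the probability of leaving the ball before the first large jump. Optional stopping bounds the latter from both sides (Section \ref{s:meyer}).
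\end{itemize}
Either of Malmquist's hypotheses then bounds the ratio at once (Section \ref{s:proof}).

In the negative direction, unimodal processes without $\EHI$ were constructed in \cite{GK,MM,Mal}, and probabilities like $p$ appear in the criteria for failure given by Malmquist and Murugan \cite{MM} and in \cite[Section 6]{Mal}. A characterization of $\EHI$ by the jump kernel was left open in \cite{Mal}. Section \ref{s:negative}, which is not needed for the main theorem, supplies one for doubling kernels.

\subsection{Setting and main result}

We work in the setting of \cite{Mal}. Thus $X$ is a non-constant, pure-jump, isotropic unimodal L\'evy process on $\R^d$, $d\geq1$, with c\`adl\`ag paths. Its law is invariant under orthogonal maps, and its L\'evy measure is $j(|z|)\dee z$ for a non-increasing \emph{jump kernel} $j$. Throughout, we assume that for some $c_j>0$,
\begin{equation}\label{e:doubling}
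j(2r)\geq c_j\,j(r)\qquad\text{for all }r>0.
\end{equation}
In particular $j>0$ everywhere, so $X$ leaves every bounded set almost surely.

We write $\P_x,\E_x$ for the process started at $x$, and omit the subscript when $x=0$. Let $\tau_U:=\inf\{t\geq0:X_t\notin U\}$. Balls are open, $B_r:=B(0,r)$, and $\tau_r:=\tau_{B_r}$. The notation $f\lesssim g$ means that $f$ is at most a constant times $g$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

\begin{definition}[Harmonicity]
A Borel function $h:\R^d\to[0,\infty)$ is \emph{harmonic} on an open set $D$ if $h(x)=\E_x[h(X_{\tau_U})]$ whenever $U\Subset D$ is open and $x\in U$.
\end{definition}

\begin{definition}[Elliptic Harnack inequality]
For $S\subseteq(0,\infty)$, the condition $\EHI(r\in S)$ asks for constants $C_0\geq1$ and $\kappa\in(0,1)$ with the following property. If $x_0\in\R^d$, $r\in S$, and $h\geq0$ is harmonic on $B(x_0,r)$, then $h(x)\leq C_0h(y)$ for all $x,y\in B(x_0,\kappa r)$. The cases $S=(0,1]$ and $S=[1,\infty)$ are written $\EHI(r\leq1)$ and $\EHI(r\geq1)$.
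\end{definition}

The truncated second moment and the tail of the kernel are the positive, finite quantities
\[
m_2(r):=\int_{B_r}|z|^2j(|z|)\dee z,\qquad\lambda(r):=\int_{B_r^c}j(|z|)\dee z.
\]

\begin{theorem}[{\cite[Theorem 1.4]{Mal}}]\label{t:main}
Assume \eqref{e:doubling}. Fix $M,C,c>0$ and $\eps\in(0,1]$. Suppose that the positive numbers $(r_n)_{n\geq1}$ satisfy $M^{-1}\leq r_{n+1}/r_n\leq M$, and that each $r=r_n$ satisfies at least one of
\begin{align}
m_2(r)&\geq c\,r^2\lambda(r),\label{e:big}\\
m_2(r)&\leq C\left(r^{d+2}j(r)\right)^{\eps}\left(r^2\lambda(r)\right)^{1-\eps}.\label{e:small}
\end{align}
Then $\EHI(r\leq1)$ holds if $r_n\to0$, and $\EHI(r\geq1)$ holds if $r_n\to\infty$.
\end{theorem}

It is convenient to set
\[
\theta(r):=\frac{m_2(r)}{r^2\lambda(r)},\qquad\eta(r):=\frac{r^dj(r)}{\lambda(r)}.
\]
Then \eqref{e:big} reads $\theta(r)\geq c$, and \eqref{e:small} reads $\theta(r)\leq C\eta(r)^\eps$.

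We quote three standard facts about L\'evy processes, each stated where it is used: the Ikeda--Watanabe formula, the independence of small and large jumps, and the formula for exponential moments.

\subsection{Negative result}

The converse shows that, under \eqref{e:doubling}, $\EHI$ fails whenever Theorem \ref{t:main} does not apply.

\begin{theorem}\label{t:converse}
Assume \eqref{e:doubling}, and let $S=(0,1]$ or $S=[1,\infty)$. If $\EHI(r\in S)$ holds, then there are $c,C>0$ such that every $r\in S$ satisfies \eqref{e:big} or \eqref{e:small}, with $\eps=1/(1+\log_2(1/c_j))$.
\end{theorem}

\section{Poisson kernel and mean values}\label{s:poisson}

The Ikeda--Watanabe formula \cite[Theorem 1]{IW} says that on $\{|z|>s\}$, the law of $X_{\tau_s}$ has density
\begin{equation}\label{e:IW}
K_s(z):=\E\int_0^{\tau_s}j(|z-X_t|)\dee t.
\end{equation}
By isotropy, $K_s$ is radial. It is also non-increasing in $|z|$, because moving $z$ outward along its ray increases its distance from every point of $B_s$. This lets us turn an inequality between Lebesgue integrals into one between expectations at an exit time.

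\begin{lemma}[Choice of radius]\label{l:radius}
Let $f,g\geq0$ be integrable Borel functions on $\R^d$, and let $F(t):=\int_{B_t}(f-g)$. If $0\leq a<b$ and $\sup_{t\geq b}F(t)<F(a)$, then there is an $s\in(a,b)$ such that
\[
\E[f(X_{\tau_s})]\leq\E[g(X_{\tau_s})].
\]
\end{lemma}

\begin{proof}
By polar coordinates, $F$ is absolutely continuous, and $F'(t)=\int_{\partial B_t}f-\int_{\partial B_t}g$ for all $t$ outside a null set $N$. (For $d=1$, surface measure is counting measure.) Absolute continuity makes $F(N)$ null as well. Pick a level $\ell\notin F(N)$ strictly between $\sup_{t\geq b}F(t)$ and $F(a)$, and let $s$ be the largest solution of $F(s)=\ell$. Then $s\in(a,b)\setminus N$ and $F(t)<F(s)$ for all $t>s$, so also $F'(s)\leq0$. In other words, $\int f\leq\int g$ over every shell $\{s<|z|<t\}$ and over the sphere $\partial B_s$.

On $\partial B_s$, the law of $X_{\tau_s}$ is a (possibly zero) multiple of surface measure, by isotropy. On $\{|z|>s\}$, its density is $K_s=\int_0^\infty\one_{\{K_s>u\}}\dee u$, and up to a null set each $\{K_s>u\}$ is such a shell or is empty. The lemma follows by Tonelli's theorem.
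\end{proof}

Define
\[
p(r):=\P(|X_{\tau_r}|<4r),
\]
which is positive by \eqref{e:IW}. For fixed $R$,
\begin{equation}\label{e:monotone}
\P(|X_{\tau_s}|<R)=\P(\tau_s<\tau_R)\quad\text{is non-increasing in }s\in(0,R).
\end{equation}
The next proposition is our substitute for \eqref{e:classical}.

\begin{prop}\label{p:harnack}
If $h\geq0$ is harmonic on $B(y,5r)$ and $|x-y|<r$, then
\[
h(x)\leq\left(20^d\,\frac{p(r)}{p(5r)}+\frac1{c_j}\right)h(y).
\]
\end{prop}

\begin{proof}
Translate so that $y=0$, and let $I:=\int_{B_{5r}}h$. We first show that
\begin{equation}\label{e:lower}
p(5r)\,\frac{I}{|B_{20r}|}\leq h(0).
\end{equation}
We may assume $I>0$. Let $0<A<I/|B_{20r}|$, and take $f:=A\one_{B_{20r}}$ and $g:=(h\wedge n)\one_{B_{5r}}$, with $n$ so large that $\int g>\int f$. For $t\geq5r$ we have $F(t)\leq\int f-\int g<0=F(0)$. So Lemma \ref{l:radius} and \eqref{e:monotone} give an $s\in(0,5r)$ with
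\[
A\,p(5r)\leq A\,\P(|X_{\tau_s}|<20r)\leq\E[h(X_{\tau_s})]=h(0).
\]
This proves \eqref{e:lower}. In particular, $I<\infty$.

Now let $A>I/|B_r|$, and take $f:=h(x+\cdot)\one_{B_{4r}}$ and $g:=A\one_{B_{4r}}$. Since $\int f\leq I$ and $|B_{2r}\setminus B_r|\geq|B_r|$, for $t\geq2r$ we have $F(t)-F(r)\leq I-A|B_r|<0$. So Lemma \ref{l:radius} and \eqref{e:monotone} give an $s\in(r,2r)$ with
\begin{equation}\label{e:near}
\E\left[h(x+X_{\tau_s});\,|X_{\tau_s}|<4r\right]\leq A\,\P(|X_{\tau_s}|<4r)\leq A\,p(r).
\end{equation}
If $|z|\geq4r$ and $|w|<2r$, then $|x+z|>2r$ and $|x+z-w|\leq2|z-w|$. By \eqref{e:doubling}, \eqref{e:IW}, and $\tau_s\leq\tau_{2r}$, it follows that $K_s(z)\leq c_j^{-1}K_{2r}(x+z)$. Therefore
\begin{equation}\label{e:far}
\E\left[h(x+X_{\tau_s});\,|X_{\tau_s}|\geq4r\right]\leq\frac1{c_j}\int_{|v|>2r}h(v)K_{2r}(v)\dee v\leq\frac{h(0)}{c_j}.
\end{equation}
The left sides of \eqref{e:near} and \eqref{e:far} add up to $h(x)$. Letting $A\downarrow I/|B_r|$ gives $h(x)\leq p(r)I/|B_r|+h(0)/c_j$, and \eqref{e:lower} completes the proof.
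\end{proof}

\section{Small and large jumps}\label{s:meyer}

Fix $\rho>0$. Let $T$ be the time of the first jump of $X$ of magnitude greater than $\rho$, and let $\Delta:=X_T-X_{T-}$. Let $Y$ be $X$ with all such jumps removed, so that $X=Y$ on $[0,T)$. This is the small/large Meyer decomposition of \cite[Section 3]{Mal}. By the L\'evy--It\^o decomposition \cite[Theorem 19.2]{S}, $Y$ is a L\'evy process with jump kernel $j\one_{(0,\rho]}$, the time $T$ is exponential with rate $\lambda(\rho)$ and independent of $Y$, and $\Delta$ has density $j(|z|)/\lambda(\rho)$ on $\{|z|>\rho\}$. For $L\geq1$, let
\[
q_L:=\P(\tau_{L\rho}<T).
\]

\begin{lemma}\label{l:p}
For $L\geq1$ we have $p(L\rho)\asymp q_L+\eta(\rho)$, with constants depending only on $d$, $c_j$, and $L$.
\end{lemma}

\begin{proof}
Let $s:=L\rho$. If $\tau_s<T$, then $|X_{\tau_s}|\leq s+\rho<4s$. Suppose instead that $\tau_s\geq T$, so that $|X_{T-}|\leq s$. Then $|\Delta|\geq2s$ forces $\tau_s=T$. Moreover, $|X_T|<4s$ if $|\Delta|<3s$, and $|X_T|\geq4s$ if $|\Delta|\geq5s$. Hence
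\[
\max\left\{q_L,\ \P(2s\leq|\Delta|<3s)\right\}\leq p(s)\leq q_L+\P(|\Delta|<5s).
\]
By \eqref{e:doubling}, $j\asymp j(\rho)$ on $[\rho,5s]$. So both probabilities involving $\Delta$ are comparable to $\rho^dj(\rho)/\lambda(\rho)=\eta(\rho)$.
\end{proof}

We estimate $q_L$ by the classical martingale argument for ruin probabilities.

\begin{lemma}\label{l:q}
For $L\geq1$,
\[
\exp\left(-L\sqrt{8d/\theta(\rho)}\right)\leq q_L\leq2d\,\theta(\rho)^{L/\sqrt d}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the first coordinate of $Y$. It is symmetric and has bounded jumps, so by \cite[Theorem 25.17]{S}, for all $\alpha\geq0$,
\[
\E[e^{\alpha Z_t}]=e^{t\psi(\alpha)},\qquad\text{where}\quad\psi(\alpha):=\int_{B_\rho}\left(\cosh(\alpha z_1)-1\right)j(|z|)\dee z.
\]
On $B_\rho$, the power series of $\cosh$ gives $\frac12\alpha^2z_1^2\leq\cosh(\alpha z_1)-1\leq\rho^{-2}|z|^2e^{\alpha\rho}$. Thus
\[
\frac{\alpha^2}{2d}\,m_2(\rho)\leq\psi(\alpha)\leq\frac{e^{\alpha\rho}}{\rho^2}\,m_2(\rho).
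\]
Since $\psi$ is continuous and unbounded with $\psi(0)=0$, we can fix $\alpha>0$ with $\psi(\alpha)=\lambda(\rho)$. The last display becomes
\begin{equation}\label{e:alpha}
\alpha\rho\leq\sqrt{2d/\theta(\rho)}\qquad\text{and}\qquad e^{-\alpha\rho}\leq\theta(\rho).
\end{equation}

For $u>0$, let $\sigma_u:=\inf\{t:Z_t\geq u\}$. When $\sigma_u<\infty$, we have $u\leq Z_{\sigma_u}\leq u+\rho$. The martingale $e^{\alpha Z_t-\lambda(\rho)t}$, stopped at $\sigma_u$, is therefore bounded, and it tends to $0$ on $\{\sigma_u=\infty\}$. So $\E[e^{\alpha Z_{\sigma_u}}e^{-\lambda(\rho)\sigma_u};\,\sigma_u<\infty]=1$. By independence, $\E[e^{-\lambda(\rho)\sigma_u}]=\P(\sigma_u<T)$, and hence
\[
e^{-\alpha(u+\rho)}\leq\P(\sigma_u<T)\leq e^{-\alpha u}.
\]
A vector of length at least $L\rho$ has a coordinate of absolute value at least $L\rho/\sqrt d$. By symmetry and $L\geq1$,
\[
e^{-2L\alpha\rho}\leq\P(\sigma_{L\rho}<T)\leq q_L\leq2d\,\P(\sigma_{L\rho/\sqrt d}<T)\leq2d\,e^{-L\alpha\rho/\sqrt d}.
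\]
Now apply \eqref{e:alpha}.
\end{proof}

\section{Proof of main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $L:=\sqrt d/\eps\geq1$. Add the initial term $r_0:=1/(6L)$ to the sequence. Since $\theta(r_0)>0$, the hypotheses still hold after decreasing $c$ and increasing $M$.

Apply Lemmas \ref{l:p} and \ref{l:q} with $\rho=r_n$. If $\theta(\rho)\geq c$, then
\[
p(5L\rho)\gtrsim q_{5L}\geq\exp\left(-5L\sqrt{8d/c}\right)\gtrsim1\geq p(L\rho).
\]
If $\theta(\rho)\leq C\eta(\rho)^\eps$, then
\[
p(L\rho)\lesssim\theta(\rho)^{1/\eps}+\eta(\rho)\lesssim\eta(\rho)\lesssim p(5L\rho).
\]
The constants do not depend on $n$. By Proposition \ref{p:harnack}, there is thus a $C_0$ such that for every $n\geq0$,
\begin{equation}\label{e:atscale}
h(x)\leq C_0h(y)\quad\text{whenever $h\geq0$ is harmonic on $B(y,5Lr_n)$ and $|x-y|<Lr_n$.}
\end{equation}

Let $0<r\leq1$ if $r_n\to0$, and let $r\geq1$ if $r_n\to\infty$. The sequence $(6Lr_n)$ starts at $1$ and changes by a factor of at most $M$ at each step, so $r/M\leq6Lr_n\leq r$ for some $n$. Let $\kappa:=1/(12M)$, so that $\kappa r\leq Lr_n/2$. For $x,y\in B(x_0,\kappa r)$, we then have $|x-y|<Lr_n$ and $B(y,5Lr_n)\subseteq B(x_0,r)$. Hence \eqref{e:atscale} applies to every $h\geq0$ that is harmonic on $B(x_0,r)$.
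\end{proof}

\section{Proof of negative result}\label{s:negative}

The harmonic function used below, and the idea of comparing its values at the center and near the boundary of a ball, come from \cite[Proposition 6.1]{Mal}. The submultiplicativity of $q_L$ is as in \cite[Lemma 4.3]{Mal}. In this section, $S$ is $(0,1]$ or $[1,\infty)$.

\begin{lemma}\label{l:level}
If $\EHI(r\in S)$ holds, then there are $c\in(0,1)$ and $\delta>0$ such that $\eta(\rho)\geq\delta\theta(\rho)$ for every $\rho\in S$ with $\theta(\rho)=c$.
\end{lemma}

\begin{proof}
Let $\rho\in S$. By the strong Markov property, $h(v):=\P_v(|X_{\tau_{10\rho}}|<40\rho)$ is harmonic on $B_{10\rho}$. Let $x:=9\rho e_1$, where $e_1$ is the first coordinate vector. Applying $\EHI$ in a bounded number of balls of radius $\rho$, centered on the segment from $0$ to $x$, gives $h(x)\lesssim h(0)=p(10\rho)$.

Under $\P$, consider the event that $|X_{\tau_{2\rho}}|<8\rho$ and $X_{\tau_{2\rho}}$ makes an angle of at most $\pi/3$ with $e_1$. By isotropy, its probability is $p(2\rho)$ times a positive constant depending on $d$. On this event, by time $\tau_{2\rho}$ the path $x+X$ has left $B_{10\rho}$ but not $B_{17\rho}$. Thus $p(2\rho)\lesssim h(x)\lesssim p(10\rho)$. By Lemma \ref{l:p}, there is an $A$ independent of $\rho$ with
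\[
q_2\leq A\left(q_{10}+\eta(\rho)\right).
\]
On $\{\tau_{2\rho}<T\}$ we have $|X_{\tau_{2\rho}}|\leq3\rho$, so the strong Markov property gives $q_{10}\leq q_2q_7$. Choose $c\in(0,1)$ with $2dAc^{7/\sqrt d}\leq\frac12$. If $\theta(\rho)=c$, then Lemma \ref{l:q} gives $Aq_7\leq\frac12$, and hence $2A\eta(\rho)\geq q_2\geq\exp(-2\sqrt{8d/c})$. This lower bound does not depend on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Take $c$ and $\delta$ from Lemma \ref{l:level}, and let $\omega:=d|B_1|$. Decrease $\delta$ so that $\omega\delta\leq\frac12$ and $\eta(1)\geq\delta\theta(1)$. The function $\theta$ is locally Lipschitz. Since $m_2'(t)=\omega t^{d+1}j(t)$ and $\lambda'(t)=-\omega t^{d-1}j(t)$ almost everywhere,
\begin{equation}\label{e:derivative}
\frac{t\theta'(t)}{\theta(t)}=\omega\,\frac{\eta(t)}{\theta(t)}+\omega\eta(t)-2\qquad\text{for almost every }t.
\end{equation}

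Suppose $r\in S$ fails \eqref{e:big}, that is, $\theta(r)<c$. Let $s$ be the supremum of those $t\leq r$ with $\eta(t)\geq\delta\theta(t)$, or $s:=0$ if there are none. We claim that
\begin{equation}\label{e:s}
s\geq r\theta(r)\qquad\text{and}\qquad\theta(s)\geq\theta(r).
\end{equation}
This is clear if $s=r$, so assume $s<r$. We have $(s,r]\subseteq S$, because $s\geq1$ when $S=[1,\infty)$. On $(s,r]$ we have $\eta<\delta\theta$, so $\theta\neq c$ there by Lemma \ref{l:level}. By continuity, $\theta<c<1$ on $(s,r]$. The right side of \eqref{e:derivative} is then at most $-1$, so $t\theta(t)$ is non-increasing on $(s,r]$. Thus $r\theta(r)\leq t\theta(t)\leq t$ on this interval, and letting $t\downarrow s$ proves \eqref{e:s}.

By the definition of $s>0$, there are $t\in[s/2,s]$ arbitrarily close or equal to $s$ with $\eta(t)\geq\delta\theta(t)$. For these, $j(s)\geq c_jj(t)$. Since $\lambda$ and $\theta$ are continuous, $\eta(s)\geq c_j\delta\theta(s)$. Let $\beta:=\log_2(1/c_j)\geq0$. Iterating \eqref{e:doubling} gives $j(r)\geq c_j(s/r)^\beta j(s)$. As $t^d/\lambda(t)$ is increasing, \eqref{e:s} yields
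\[
\eta(r)\geq\frac{j(r)}{j(s)}\,\eta(s)\geq c_j^2\delta\left(\frac sr\right)^\beta\theta(s)\geq c_j^2\delta\,\theta(r)^{1+\beta}.
\]
This is \eqref{e:small} with $\eps=1/(1+\beta)$ and $C=(c_j^2\delta)^{-\eps}$.
\end{proof}

\end{document}
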